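\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\def\PP{\mathbb{P}}
\def\MM{\overline{M}}
\def\cb{\operatorname{Cb}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\aut{\operatorname{Aut}}
\def\sym{\operatorname{Sym}}
\def\alg{\mathrm{alg}}

\begin{document}

\title{On canonical bases in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bound is given on how far the canonical base property can fail in positive characteristic. Let $T$ be a finite rank stable theory whose nonmodular minimal types all come from pure algebraically closed fields of positive characteristic, for example any theory interpretable in $\mathrm{ACF}_p$. It is shown that if $b=\cb(a/b)$, then the type of $b$ over $\acl(a)\cap\acl(b)$ is analysable in at most two steps. The bound is optimal, and in characteristic zero there is no bound at all. For groups one step suffices: if $T$ has finite Morley rank, then every connected definable group is almost internal to the fields modulo its centre.
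\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of steps needed to analyse a canonical base. Our reference for geometric stability theory is~\cite{pillay96}, and our conventions on internality are collected at the end of this introduction.

Throughout, $T$ is a complete stable theory in which every sort has finite $U$-rank, and $\MM=\MM^{\mathrm{eq}}$ is a large saturated model. Following Moosa and Pillay~\cite{mp}, we write $\cb(a/B)$ for the algebraic closure of the canonical base of $\stp(a/B)$, and $\PP$ for the class of nonmodular (that is, not locally modular) minimal types. They isolated the following property.

\medskip
\noindent
{\bf Canonical Base Property (CBP).}
{\em Whenever $b=\cb(a/b)$, the type $\stp(b/a)$ is almost $\PP$-internal.}
\medskip

The CBP holds for compact complex manifolds~\cite{pillay02}, and for the finite rank part of differentially closed fields of characteristic zero~\cite{pz}. Chatzidakis~\cite{zoe} showed that if $b=\cb(a/b)$ then $\stp\big(b/\acl(a)\cap\acl(b)\big)$ is always $\PP$-analysable, and that under the CBP it is almost $\PP$-internal.

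The conjecture recorded in~\cite{mp}, that the CBP always holds, was refuted by Hrushovski, Palac\'\i n and Pillay~\cite{hpp}. Their example is essentially the ring $\mathbb C[\varepsilon]/(\varepsilon^2)$, and it depends on derivations of $\mathbb C$. A perfect field of characteristic $p$ has no nonzero derivations, and they raised the question of whether all theories interpretable in $\mathrm{ACF}_p$ have the CBP; see also~\cite{bj}. Loesch and Palac\'\i n~\cite{lp} found such a contrast between the characteristics for commutative local rings. For a general theory interpretable in $\mathrm{ACF}_p$, however, no bound on the length of the analysis in Chatzidakis' theorem seems to have been known.

We determine the optimal bound. Only the following consequence of interpretability is needed (see Proposition~\ref{relics}). A definable field $K$ is {\em pure} if every definable subset of every $K^n$ is constructible.

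\medskip
\noindent
{\bf Pure Field Hypothesis (PF).}
{\em Every type in $\PP$ is nonorthogonal to the generic type of a pure algebraically closed field of positive characteristic.}

\begin{theorem}
\label{main}
Suppose $T$ satisfies PF; for instance, suppose $T$ is interpretable in $\mathrm{ACF}_p$ with $p>0$. Let $b=\cb(a/b)$ and $A=\acl(a)\cap\acl(b)$. Then $\stp(b/A)$ is analysable in two steps: there is a tuple $c$ from $\acl(b)$ such that $\stp(c/A)$ and $\stp(b/Ac)$ are both almost $\PP$-internal.
\end{theorem}

Two cannot be replaced by one (Example~\ref{sharp}), and for theories interpretable in $\mathrm{ACF}_0$ it cannot be replaced by any integer (Example~\ref{charzero}). The theorem gives a version of the main result of~\cite{mp}, the model-theoretic form of Campana's algebraicity criterion, in which the CBP is not assumed.

\begin{corollary}
\label{campana}
Suppose $T$ satisfies PF. If a stationary type has a generating family, in the sense of~\cite{mp}, with a fibre almost internal to a nonmodular minimal type, then it is analysable in two steps.
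\end{corollary}

Kowalski and Pillay~\cite[Section~4]{kp} showed that for a connected group $G$ of finite Morley rank, $G/Z(G)$ is $\PP$-analysable, and is almost $\PP$-internal if the CBP holds. The latter conclusion can fail in characteristic zero (see~\cite{lp}). Our second result is that it always holds in positive characteristic.

\begin{theorem}
\label{groups}
Suppose $T$ has finite Morley rank and satisfies PF. If $G$ is a connected definable group, then $G/Z(G)$ and $[G,G]$ are almost $\PP$-internal.
\end{theorem}

The proof of Theorem~\ref{main} filters the analysable elements by levels, as in Palac\'\i n and Wagner~\cite{pw}, and compares the binding groups of $a$ and $b$. This comparison goes back to Hrushovski's socle theorem and to~\cite[Theorem~2.1]{hpp}, where the binding groups are assumed to have no infinite families of connected subgroups. Here such families do exist. But from the third level on, the level below contributes an algebraic group, which acts on the additive characters of the binding groups. We prove a rigidity theorem for such actions. It moves any dependence between $a$ and $b$ down one level at a time, and gives a contradiction at the third level.

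Section~\ref{reducts} verifies PF for reducts of fields and gives the two examples, whose only role is to delimit Theorem~\ref{main}. Section~\ref{algebra} is purely algebraic and contains the rigidity theorem. Section~\ref{levels} sets up the Galois theory. Theorem~\ref{main} is proved in Section~\ref{twosteps}, and Theorem~\ref{groups} in Section~\ref{defgroups}.

\medskip

It remains to fix conventions. A type $\stp(b/A)$ is {\em analysable in $n$ steps} if there are $c_1,\dots,c_n$ with $b\in\acl(Ac_1\dots c_n)$ and each $\stp(c_i/Ac_1\dots c_{i-1})$ almost $\PP$-internal. This is preserved by extending the type, forming tuples, and taking algebraic closure. If $D$ is a union of $\emptyset$-definable sets, we call a set {\em almost $D$-internal} if it is contained in $\acl(Dm)$ for some small tuple $m$. For the set of realisations of a stationary type this is the usual notion. By compactness, a type-definable almost $D$-internal set lies in a definable one over the same parameters, and $m$ may then be taken finite. Finite tuples are regarded as elements of $\MM$.

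\section{Reducts of algebraically closed fields}
\label{reducts}

\begin{proposition}
\label{relics}
The theory of a structure interpretable in an algebraically closed field $F$ of positive characteristic has finite Morley rank and satisfies PF.
\end{proposition}

\begin{proof}
We may take $F$ saturated. Finiteness of Morley rank is inherited from $F$. By Buechler's theorem~\cite[Chapter~2]{pillay96}, a nonmodular minimal type is the generic type of a strongly minimal set. Castle, Hasson and Ye~\cite{chy} proved that a nonmodular strongly minimal structure interpretable in $F$ interprets a field $K$ that is $F$-definably isomorphic to $F$. Every definable subset of $K^n$ is $F$-definable, so $K$ is pure.
\end{proof}

The rest of this section is not used later. The first example counts steps in rings of the kind considered in~\cite{hpp,lp}.

\begin{example}
\label{charzero}
Let $K$ be a saturated algebraically closed field of characteristic zero, put $R_m=K[\varepsilon]/(\varepsilon^m)$, and consider the ring $R_n$ with $\varepsilon$ named. It interprets $R_m$ for $m\le n$, and is analysable in the residue field $R_1$. Each small algebraically closed $k\subseteq K$ gives an elementary substructure $M_k$.

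We claim that if $\alpha\in R_m$ has residue $\alpha_0\notin k$, and $\tp(\alpha/M_k)$ is analysable in $i$ steps, then $i\ge m$. This is clear for $m=1$. In general, the first step is algebraic over $M_k$ and a tuple $d$ from $R_1$, so $\stp(\alpha/M_kd)$ is analysable in $i-1$ steps. The automorphisms $\exp(\varepsilon^j\delta)$, for $j\ge1$ and $\delta$ a $k$-derivation of $K$, fix $M_k$ and $R_1$ pointwise and generate a group transitive on $\alpha+\varepsilon R_m$. So we may assume $\alpha=\alpha_0+\varepsilon\alpha'$, where the residue of $\alpha'\in R_{m-1}$ is outside $k'=k(\alpha_0,d)^{\alg}$. Induction, applied to $\tp(\alpha'/M_{k'})$, gives $i-1\ge m-1$.

Now let $\alpha,\beta,u\in K$ be algebraically independent, and put $a=(u,\alpha u+\beta)$ and $b=(\alpha,\beta)$ in $R_n^2$. Two independent realisations of $\stp(a/b)$ determine $b$, so $b$ is interalgebraic with $\cb(a/b)$. By the claim, $\stp(b/a)$ is not analysable in fewer than $n$ steps.
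\end{example}

\begin{example}
\label{sharp}
Let $K$ be saturated and algebraically closed of characteristic $p$, and let $n\ge4$ be prime to $p$. For $x\in\mathbf P^3$ put
$$C_x=\Big\{y\in\mathbf P^3:\sum x_i^ny_i=\sum x_iy_i^n=0\Big\}.$$
Let $X\subseteq\mathbf A^3\subseteq\mathbf P^3$ be the open set where all $x_i\ne0$, and $\sum\zeta_ix_i^{n+1}\ne0$ for all $(n-1)$st roots of unity $\zeta_i$. For $x\in X$, the Jacobian criterion shows that $C_x$ is a smooth plane curve of degree $n$, and $x\notin C_x$. Call $x,y\in X$ {\em adjacent} if $y\in C_x$; this is symmetric. Let $V$ be the space of polynomials of degree at most $n$ on $\mathbf A^3$. Consider the structure $M_K$ consisting of the field $K$ and a sort $X\times V$, with the projection to $X$, the translation action of $V$, and the relation
$$(x,P)\sim(y,Q)\iff x,y\text{ are adjacent and }P(y)=Q(x).$$
It is interpretable in $K$ and analysable in its field sort. For $b=(y,Q)$, let $\bar b$ be the class of $b$ modulo the polynomials vanishing on $C_y$.

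Take $x$ generic and $y$ generic on $C_x$. At least three coordinates of $y$ are nonzero, so $C_y$ is a curve. Counting dimensions, $y$ is generic in $X$ and $x$ is generic on $C_y$. Put $a=(x,0)$ and $b=(y,0)$. A Morley sequence of $\stp(a/b)$ determines the plane of $C_y$, hence $y$ up to finitely many choices, and then $\bar b$. So $\bar b\in\cb(a/b)$.

Suppose $\stp(\bar b/a)$ were almost $K$-internal. Then there would be a small algebraically closed $k$ with $x\in X(k)$, and $y'\in(C_x\cap X)\setminus X(k)$, such that $\overline{(y',0)}\in\acl(M_k\cup K)$. Put $F=k(y')^{\alg}$, of transcendence degree one over $k$. Since $M_F\prec M_K$, we get $\overline{(y',0)}\in\acl(M_k\cup F)$.

Let $h$ be the Weil height on $\mathbf P^3(F)$; it vanishes exactly on $\mathbf P^3(k)$. If $z\in X(F)$ and $h(z)>0$, then at most $n$ neighbours of $z$ have height $\le h(z)$. Otherwise three of them span the plane with coordinates $(z_i^n)$, and taking minors gives $nh(z)\le3h(z)$. In particular $y'$ has a neighbour $w$ with $h(w)>h(y')$. Put $P_z=0$ for $z\in X(k)$, and consider the following equations in unknowns $P_z\in V(F)$, for $z\in X(F)\setminus X(k)$:
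$$P_{y'}(w)=1,\qquad P_z(z')-P_{z'}(z)=0\quad\text{for each edge }\{z,z'\}\not\subseteq X(k).$$
The left sides are linearly independent. Indeed, at a vertex of maximal height in a finite relation, we would obtain a relation among evaluations at no more than $n+1$ distinct points. So there is a solution. The automorphisms $(z,P)\mapsto(z,P+\lambda P_z)$ of $M_F$, for $\lambda\in F$, fix $M_k\cup F$ and give $\overline{(y',0)}$ an infinite orbit. This contradiction shows that one step does not suffice in Theorem~\ref{main}.
\end{example}

\section{Additive maps and algebraic vectors}
\label{algebra}

In this section $K$ is algebraically closed of characteristic $p>0$, and $k$ is an algebraically closed subfield over which $K$ has infinite transcendence degree. Put $\Sigma=\aut(K/k)$. The {\em conjugates} of a tuple or a subvariety are its images under $\Sigma$, and independence of conjugates is over $k$. Algebraic groups are identified with their $K$-points, and $R_u(G)$ is the largest connected unipotent normal subgroup of $G$.

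Let $W$ be a $K$-vector space, of any dimension. The additive maps $K\to W$ form a module $\mathcal H$ over $R=K\otimes_{\mathbb F_p}K$, by $\big((c\otimes x)f\big)(t)=cf(xt)$. For $j\in\mathbb Z$, let $\mathcal H_j$ consist of the maps $t\mapsto t^{p^j}w$ with $w\in W$. Members of $\mathcal H_{\alg}=\bigoplus_j\mathcal H_j$ are called {\em algebraic}. For $W$ finite-dimensional these are the constructible additive maps. Put
$$d_j(x)=1\otimes x-x^{p^j}\otimes1\in R.$$
Then $d_j$ is additive, $d_j(x)^p=d_j(x^p)$, and $d_j(x)$ acts on $\mathcal H_l$ as the scalar $x^{p^l}-x^{p^j}$. The absence of derivations enters through the next lemma.

\begin{lemma}
\label{noderivations}
Fix $j$ and $f\in\mathcal H$. If $d_j(x)f$ is algebraic for all $x\in K$, then so is $f$.
\end{lemma}

\begin{proof}
Let $x_0$ be transcendental over $\mathbb F_p$. Then $d_j(x_0)$ is invertible on $\mathcal H_l$ for $l\ne j$. Subtracting an algebraic map from $f$, we may assume $d_j(x_0)f\in\mathcal H_j$. For any $x$ we get $d_j(x_0)d_j(x)f=d_j(x)d_j(x_0)f=0$, so $d_j(x)f\in\mathcal H_j$. Hence $d_j(x^p)f=d_j(x)^pf=0$. As $K$ is perfect, $f\in\mathcal H_j$.
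\end{proof}

\begin{lemma}
\label{additive}
Suppose the conjugates of $u\in K^m$ span $K^m$, and those of $w\in K^n$ span $K^n$. Let $\beta:K^m\times K^n\to W$ be linear in the first variable and additive in the second. If $t\mapsto\beta(\sigma u,t\,\sigma w)$ is algebraic for every $\sigma\in\Sigma$, then $t\mapsto\beta(u',tw')$ is algebraic for all $u'\in K^m$ and $w'\in K^n$.
\end{lemma}

\begin{proof}
Put $f_{il}(t)=\beta(e_i,te_l)$, using the standard bases. Let $S\subseteq R^{mn}$ be the submodule generated by the vectors $(\sigma u_i\otimes\sigma w_l)_{i,l}$ for $\sigma\in\Sigma$, and let $I$ be the annihilator of $R^{mn}/S$. By hypothesis, the map $R^{mn}\to\mathcal H/\mathcal H_{\alg}$ given by the $f_{il}$ kills $S$. So $If_{il}\subseteq\mathcal H_{\alg}$. By repeated use of Lemma~\ref{noderivations}, it suffices to find $s$ such that
\begin{equation}
\label{goal}
D_s(x):=\prod_{|j|\le s}d_j(x_j)\in I\quad\text{for all }x\in K^{2s+1}.
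\end{equation}

Let $\mathfrak p\supseteq I$ be prime, let $\Omega$ be an algebraic closure of its residue field, and let $\iota,\iota':K\to\Omega$ be the two embeddings. By Nakayama's lemma there are $c_{il}\in\Omega$, not all zero, with
\begin{equation}
\label{relation}
\sum c_{il}\,\iota(\sigma u_i)\,\iota'(\sigma w_l)=0\quad\text{for all }\sigma\in\Sigma.
\end{equation}
Let $Y$ be the locus of $(u,w)$ over $k$. Its generic points are the conjugates of $(u,w)$. As functions on $Y$, the $u_i$ are linearly independent, and so are the $w_l$.

We claim that $\iota'(t)=\iota(t^{p^j})$ for some $j\in\mathbb Z$. Suppose not. Then the group $\{(\iota t,\iota't):t\in K\}$ is Zariski dense in $\Omega^2$, by an argument familiar from~\cite{bt}: otherwise it satisfies a nonzero additive polynomial, against the linear independence of distinct field embeddings. Density persists if $t$ must avoid a proper subfield, since the complement of that subfield and one translate of it cover $K$. By induction on $r$, the points $(\iota t,\iota't)$ with $t\in K^r$ algebraically independent over $k$ are dense in $\Omega^{2r}$. Projecting $Y$ to a transcendence basis, we see that the points $(\iota y,\iota'y)$ with $y$ generic in $Y$ have closure of dimension $2\dim Y$. So they are dense in $Y^\iota\times Y^{\iota'}$. Then~(\ref{relation}) forces all $c_{il}=0$, which proves the claim.

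Thus $\mathfrak p$ is the maximal ideal generated by $d_j(K)$, we may identify $\Omega$ with $K$, and~(\ref{relation}) says that $\sum c_{il}u_iw_l^{p^j}=0$ on $Y$. The fields $K(Y)^{p^j}$ decrease with intersection $K$, so the $u_i$ are linearly independent over $K(Y)^{p^j}$ for large $j$. For such $j$ the relation gives $\sum_lc_{il}^{p^{-j}}w_l=0$ for each $i$, which is impossible. Large negative $j$ are excluded symmetrically. Hence $|j|\le s$ for some $s$ independent of $\mathfrak p$.

It follows that each $D_s(x)$ lies in the radical of $I$. Take $x$ algebraically independent over $k$. Then $D_s(x^q)=D_s(x)^q\in I$ for some power $q$ of $p$. Since $I$ is $\Sigma$-invariant, it contains $D_s(x')$ for every algebraically independent $x'$. Finally $D_s$ is additive in each variable, so writing an arbitrary $x$ as $(x-x')+x'$, with $x'$ generic over $k(x)$, gives~(\ref{goal}).
\end{proof}

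The following companion lemma is needed only in Section~\ref{defgroups}. Call a biadditive map $K\times K\to K$ {\em split} if it is a sum $F_1+F_2$ of biadditive maps such that, for some $s$, all $F_1(x,\cdot)$ and all $F_2(\cdot,y)$ lie in $\bigoplus_{|j|\le s}\mathcal H_j$.

\begin{lemma}
\label{biadditive}
Suppose $\beta:K\times K\to K^n$ is constructible and biadditive, and $\phi:K^n\to K$ is additive. If $\phi\circ\beta$ is split, then it is constructible.
\end{lemma}

\begin{proof}
The map $\beta$ is a linear combination of monomials $x^{p^i}y^{p^j}$. So $\phi\beta(x,y)$ is a finite sum $\sum_l\phi_l(xy^{p^l})$ with each $\phi_l$ additive. For transcendental $z$, the operator
$$\Phi(x,y)\mapsto\Phi(x,zy)-\Phi(z^{p^l}x,y)$$
preserves splitness, kills the $l$th term, and rescales the arguments of the other terms by nonzero constants. So each term is split, and hence so is $\phi_l(xy)$. A split map is killed by applying $D_s(z')$ in one variable and $D_s(z'')$ in the other, for a suitable $s$ and all tuples $z',z''$. Thus $D_s(z')D_s(z'')\phi_l=0$, and $\phi_l$ is algebraic by Lemma~\ref{noderivations}.
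\end{proof}

Let $G$ be a connected algebraic group over $k$, and $B$ a closed normal subgroup defined over $K$. Write $B_\infty$ for the intersection of the conjugates of $B$, and $B^\infty$ for the group generated by the conjugates of $B^0$. Both are closed, normal and defined over $k$. By the chain conditions there is $l$ such that, for any $l$ independent conjugates of $B$, their intersection is $B_\infty$ and the product of their identity components is $B^\infty$.

\begin{lemma}
\label{unipotent}
The identity component of $B/B_\infty$ is unipotent.
\end{lemma}

\begin{proof}
We may assume $B_\infty=1$ and $B$ connected. Take independent conjugates $B_{ij}$ for $1\le i,j\le l$, so that $B^\infty=\prod_jB_{ij}$ for each $i$. The $l$th term of the lower central series of $B^\infty$ is generated by the groups $[B_{1j_1},\dots,B_{lj_l}]\le\bigcap_iB_{ij_i}=1$. So $B^\infty$ is nilpotent. In characteristic $p$, a connected nilpotent algebraic group has a central semiabelian subgroup $S$ with unipotent quotient, namely the product of its maximal torus and its anti-affine part (see~\cite{brion}). Now $(B\cap S)^0$ is the closure of its torsion, so it is defined over $k$. It therefore lies in $B_\infty=1$, and $B$ is unipotent.
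\end{proof}

Let $V$ be any module over the abstract group algebra $K[G]$. Call $v\in V$ {\em $B$-algebraic} if $Bv$ spans a finite-dimensional space and $g\mapsto gv$ is constructible on $B$. Since $B$ is normal, the $B$-algebraic vectors form a submodule. Here is the rigidity theorem.

\begin{proposition}
\label{module}
Suppose $B$ is connected, $u\in K^m$, and $\lambda:K^m\to V$ is a linear map such that $\lambda(\sigma u)$ is $\sigma B$-algebraic for every $\sigma\in\Sigma$. Then the vectors $g\lambda(\sigma u)$, for $g\in B^\infty$ and $\sigma\in\Sigma$, span a finite-dimensional space.
\end{proposition}

\begin{proof}
The span of the conjugates of $u$ is defined over $k$, so we may assume it is $K^m$. Put $V_0=\lambda(K^m)$. Every vector of $K[G]V_0$ is $B_\infty$-algebraic, and $B=B_\infty R_u(B)$ by Lemma~\ref{unipotent}. So we may replace $B$ by $R_u(B)$. We may then assume that $G=B^\infty$, a unipotent group. Let $J$ be the augmentation ideal of $K[G]$.

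{\em Step 1: some power of $J$ kills $V_0$.}
Choose independent conjugates $(B_{ij},u_{ij})$ of $(B,u)$, for $1\le i\le m$ and $1\le j\le l$. Let $J_{ij}$ be the two-sided ideal generated by $B_{ij}-1$. Since $B_{ij}$ is normal and unipotent, there is $r$ such that each $J_{ij}^r$ kills $K[G]\lambda(u_{ij})$. For any $j_1,\dots,j_m$, the vectors $u_{1j_1},\dots,u_{mj_m}$ span $K^m$, so $J_{1j_1}^r\cdots J_{mj_m}^r$ kills $V_0$. For each $i$ we have $J=\sum_jJ_{ij}$, and therefore $J^{rl}\subseteq\sum_jJ_{ij}^r$. Hence $J^{rlm}V_0=0$.

{\em Step 2: $W=JV_0/J^2V_0$ is finite-dimensional.}
The map $g\mapsto g-1$ from $G$ to $J/J^2$ factors through the largest abelian quotient $\bar G$ of exponent $p$. This is a vector group, which we identify over $k$ with $K^d$. The image of $B$ in $\bar G$ is generated by the images of finitely many additive polynomial maps $K\to K^d$. Each can be written as $t\mapsto\pi(tw)$, where $w=(w_0,\dots,w_s)\in(K^d)^{s+1}$ and $\pi(w)=\sum_jw_j^{p^j}$, with powers taken coordinatewise. Fix one such $w$, and define
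$$\beta(u',w')=\big(\pi(w')-1\big)\lambda(u')\in W$$
for $u'\in K^m$ and $w'$ in the span of the conjugates of $w$. As $\pi(t\,\sigma w)$ lies in the image of $\sigma B$, the map $t\mapsto\beta(\sigma u,t\,\sigma w)$ is algebraic. By Lemma~\ref{additive}, for each $\sigma$ the image of $\big(\pi(K\sigma w)-1\big)V_0$ spans a finite-dimensional subspace of $W$. Finitely many of the groups $\pi(K\sigma w)$ generate $\bar G$, so $W$ is finite-dimensional.

{\em Step 3: each $J^iV_0/J^{i+1}V_0$ is finite-dimensional.}
We use induction on $i$, for all $\lambda$ at once. By Step~2 there are $g_1,\dots,g_s$ such that $JV_0=\sum_jV_j+J^2V_0$, where $V_j=(g_j-1)V_0$. So $J^iV_0/J^{i+1}V_0$ is a quotient of $\bigoplus_jJ^{i-1}V_j/J^iV_j$. The $\sigma B$-algebraic vectors form a submodule, so each map $(g_j-1)\lambda$ satisfies the hypothesis on $\lambda$, and induction applies.

Steps 1 and 3 show that $K[G]V_0$ is finite-dimensional.
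\end{proof}

\section{Levels and characters}
\label{levels}

We return to $T$. Until Subsection~\ref{proofmain}, a small model $M$ is named by constants, and $K$ is a $\emptyset$-definable pure algebraically closed field of characteristic $p>0$. A {\em rich} model is a small model that is $\aleph_0$-saturated in this language.

\begin{definition}
A set $C\subseteq\MM$ is {\em large} if it is algebraically closed, contains $K$, and is a union of $A$-definable sets for some finite $A\subseteq C$. It is {\em invariant} if we can take $A=\emptyset$, and we then do so. Put $\Gamma(C)=\aut(\MM/C)$ and $C\langle c\rangle=\acl(Cc)$. Let $C^+$ be the set of elements whose $\Gamma(C)$-orbit is almost $K$-internal.
\end{definition}

\begin{lemma}
\label{orbits}
Let $C$ be large, $d$ a small tuple, and $C_d=\dcl(Ad)\cap C$.
\begin{itemize}
\item[(a)] $\tp(d/C_d)$ is stationary, $d$ is independent from $C$ over $C_d$, and $\Gamma(C)d$ is the set of realisations of $\tp(d/C_d)$.
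\item[(b)] An element lies in $\acl(Cd)$ if and only if it has finite orbit under the stabiliser of $d$ in $\Gamma(C)$.
\item[(c)] The sets $C\langle c\rangle$ and $C^+$ are large, and $C^+$ is invariant if $C$ is.
\end{itemize}
\end{lemma}

\begin{proof}
The canonical base of $\tp(d/C)$, in the usual definably closed sense, is fixed by $\aut(\MM/Ad)$, and so lies in $C_d$. An automorphism fixing $C_d$ preserves $C$ and the definition of $\tp(d/C)$. Hence $\tp(d/C_d)$ implies $\tp(d/C)$. This holds for all small tuples, so back-and-forth in the saturated model $\MM$ gives~(a). Part~(b) follows by applying (a) to longer tuples.

For (c), the assertion about $C\langle c\rangle$ is clear, as is the fact that $C^+$ is algebraically closed. By (a) and compactness, $C^+$ is the union of the almost $K$-internal sets $\varphi(x,z)$ with $z\in C$. Given a formula witnessing almost internality, the existence of suitable parameters for it is a definable condition on $z$. So $C^+$ is a union of $A$-definable sets.
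\end{proof}

The {\em levels} are the invariant large sets $L_1=\acl(K)$ and $L_{i+1}=L_i^+$. Every element with $K$-analysable type lies in some $L_i$.

A map $\phi$ on a subgroup of $\aut(\MM/K)$ is {\em definable} if $\phi(\gamma)=f(\gamma d,d)$ for some element $d$ and $\emptyset$-definable function $f$. We then say that $\phi$ is defined over any set containing $d$. When the target is an algebraic group, its parameters are included in $d$. The image of $\Gamma(C)$ under a definable map is type-definable, by Lemma~\ref{orbits}. An automorphism $\tau$ of $\MM$ carries $\phi$ to the definable map
$$(\tau\phi)(\gamma)=\tau\big(\phi(\tau^{-1}\gamma\tau)\big)=f(\gamma\tau d,\tau d).$$
A {\em character} is a definable homomorphism to $(K,+)$.

\begin{lemma}
\label{galois}
Let $\rho$ be a homomorphism from $\Gamma(C)$ to an algebraic group over $K$, defined over $d$. Then the image of $\rho$ is closed and connected, and $\ker\rho$ is the stabiliser of some $c\in\dcl(Ad)\cap C^+$.
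\end{lemma}

\begin{proof}
The image is a type-definable subgroup, so it is closed by purity. Write $\rho(\gamma)=f(\gamma d,d)$. As $K$ is fixed pointwise,
\begin{equation}
\label{cocycle}
f(\gamma'd,\gamma d)=\rho(\gamma^{-1}\gamma').
\end{equation}
So $f(x',x)=1$ is an equivalence relation on $\Gamma(C)d$, and hence on a $C_d$-definable set containing it. Let $c$ be the class of $d$. Its stabiliser is $\ker\rho$, and $\gamma c\in\dcl(C_d,d,\rho(\gamma))$, so $c\in C^+$. If the image is finite then $c\in\acl(C)=C$, and $\rho$ is trivial. Applying this to the group of components of the image gives connectedness.
\end{proof}

We call such a $c$ a {\em Galois element} for $\rho$, and say that it is {\em Galois over $C$}. In that case $\Gamma(C)$ preserves $C\langle c\rangle$, so $\Gamma(C\langle c\rangle)$ is normal in $\Gamma(C)$.

\begin{fact}
\label{binding}
Let $D$ be $K$ or an invariant large subset of $C$. Suppose $\Gamma(C)e$ is almost $D$-internal. Then there are $e'\in\dcl(Ae)$ with $e\in C\langle e'\rangle$, and a definable homomorphism from $\Gamma(C)$ onto a type-definable group, whose kernel fixes $e'$. If $D=K$, the group may be taken algebraic. The homomorphism may be defined over any rich model containing $Ae$.
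\end{fact}

This is the binding group theorem~\cite[Chapter~7]{pillay96}, applied to a $D$-internal type $\tp(e'/C_e)$ with $e'\in\dcl(C_ee)$ and $e\in\acl(C_ee')$. The homomorphism is definable because the image of $\gamma$ is read off from its effect on a fundamental system of solutions. A type-definable $K$-internal group is algebraic by purity and the Weil--Hrushovski theorem. For the last sentence, conjugate the parameters over $Ae$.

\begin{lemma}
\label{lascar}
Let $L$ be an invariant large set. If $\acl(c)\cap\acl(c')=M$ and $L\langle c\rangle=L\langle c'\rangle$, then $c\in L$.
\end{lemma}

\begin{proof}
By Lascar's lemma~\cite[Lemma~1.4]{mp}, there are $c=c_0,\dots,c_r$ and $c'_0,\dots,c'_r$ such that all the pairs $(c_i,c'_i)$ and $(c_{i+1},c'_i)$ realise $\tp(c,c')$, and $c_r$ is independent from $c$. By invariance, $c\in L\langle c_r\rangle$. This is witnessed by a formula $\exists z\in D\ \varphi(c,z,c_r)$, where $D\subseteq L$ is $\emptyset$-definable and $\varphi$ is algebraic in its first variable. As $\tp(c_r/Mc)$ is finitely satisfiable in $M$, we get $c\in L$.
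\end{proof}

Say that a character {\em belongs to} a model $M'$ if it is a $K$-linear combination of characters defined over $M'$. For the next definition and proposition, fix rich models $M_1,M_2$ with $M_1\cap M_2=M$.

\begin{definition}
An invariant large set $L$ is {\em linked} if $M_1\cap L^+$ and $M_2\cap L^+$ are dependent over $L$.
\end{definition}

\begin{proposition}
\label{common}
If $L$ is linked, then some nonzero character of $\Gamma(L)$ belongs to both $M_1$ and $M_2$.
\end{proposition}

\begin{proof}
By Fact~\ref{binding} there are $e_j\in M_j$, dependent over $L$, and homomorphisms $\rho_j$ from $\Gamma(L)$ onto algebraic groups $H_j$, defined over $M_j$, with $\ker\rho_j$ fixing $e_j$. Put $Q=\Gamma(L)/(\ker\rho_1\ker\rho_2)$. If $Q$ were trivial, the stabiliser of $e_2$ would be transitive on $\Gamma(L)e_1$, and $e_1,e_2$ would be independent over $L$. So $Q\ne1$.

The image of $(\rho_1,\rho_2)$ is closed. Hence $Q=H_j/B_j$ for closed normal subgroups $B_j$, and the identification $H_1/B_1\cong H_2/B_2$ is constructible. Divide $H_j$ by $(B_j)_\infty$, computed over $k=K(M_j)$. This leaves $Q$ unchanged, and by Lemma~\ref{unipotent} we may now assume that $B_j^0$ is unipotent. Then $R_u(H_j)$ has finite index in the preimage of $R_u(Q)$. So the two maps $\Gamma(L)\to H_j/R_u(H_j)$ have commensurable kernels, and their Galois elements $c_j\in M_j$ are interalgebraic over $L$. By Lemma~\ref{lascar}, $c_j\in L$. That is, $H_j$ is unipotent.

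Thus $Q$ is a nontrivial connected unipotent group, and has a nonzero constructible homomorphism to $K$. After raising it to a power of $p$, its pullbacks to both $H_j$ are morphisms. Every additive regular function on $H_j$ is a $K$-linear combination of ones defined over $K(M_j)$. So the resulting character of $\Gamma(L)$ is as required.
\end{proof}

\section{Analysability in two steps}
\label{twosteps}

Let $L$ be an invariant large set and $c$ a Galois element over $L$. Say that $c$ {\em controls} $e$ if $\Gamma(L\langle c\rangle)e$ is almost $L$-internal. The elements controlled by $c$ form an algebraically closed set containing $L^+$. This set is $\Gamma(L)$-invariant, since $\Gamma(L\langle c\rangle)$ is normal. The main point is that control of a character descends to any rich model to which the character belongs.

\begin{proposition}
\label{descent}
Let $\chi$ be a nonzero character of $\Gamma(L^+)$ belonging to a rich model $M'$, and let $e$ be a Galois element for $\chi$. Suppose $c$ is Galois over $L$ and controls $e$. Then there are $g\in M'$ with $e\in L^+\langle g\rangle$, and $c'\in M'\cap L\langle c\rangle$ Galois over $L$, such that $c'$ controls $g$. In particular $c'$ controls $e$.
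\end{proposition}

\begin{proof}
Put $\Delta=\Gamma(L)$.

{\em Step 1: a representation of $\Delta$.}
Write $\chi$ as a linear combination of the coordinates $\chi_i$ of a homomorphism $\gamma\mapsto f(\gamma d,d)\in K^r$, with $d\in M'$. By~(\ref{cocycle}), the identity
$$f(x'',x)=f(x'',x')+f(x',x)$$
holds on $\Gamma(L^+)d$. By compactness it holds on a set containing $d$ and defined over some $d_1\in\dcl(d)\cap L^+$. So the same formula extends the $\chi_i$ to characters of the stabiliser of $d_1$ in $\Delta$.

By Fact~\ref{binding} there is a homomorphism $\rho$ from $\Delta$ onto an algebraic group $G$, defined over $M'$, with a Galois element $c_0\in M'$ such that $d_1\in L\langle c_0\rangle$. Let $N=\ker\rho$, let $N_1$ be the stabiliser of $d_1$ in $N$, and let $N_0=\Gamma(L\langle c_0\rangle)$. Then
$$\Gamma(L^+)\le N_0\le N_1\le N,\qquad [N:N_1]<\infty.$$
Let $V$ be the space of characters of $N_0$. The group $\Delta$ acts linearly on $V$, and $\aut(\MM/M')$ acts semilinearly. From now on we regard $\chi$ and the $\chi_i$ as elements of $V$. Let $E$ be the span of the $\chi_i^{p^j}$, for $j\ge0$. It is fixed pointwise by $N_1$, since its members extend to characters of $N_1$, and it has a basis defined over $M'$. We may assume that $e$ is a Galois element for $\chi$ on $N_0$, as this changes $e$ only up to interalgebraicity over $L^+$.

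{\em Step 2: we may assume that $P:=\Gamma(L\langle c\rangle)$ contains $N_0$.}
The element $e$ lies in an almost $K$-internal set defined over $L\langle c_0\rangle$. That set has finitely many images under $N$, so $Ne\subseteq\acl(Km)$ for some small $m$. Now $Ne$ is type-definable over a small subset of $L\cup\{c_0\}$. By stable embeddedness of $Ne\cup K$, we may take $m$ from $Ne\cup L\cup\{c_0\}$. Then $c$ controls every entry of $m$, and so $PNe$ is almost $L$-internal.

Put $B=\rho(P)$, a closed connected normal subgroup of $G$, and let $s$ be a Galois element for $\Delta\to G/B$. Then $s\in L\langle c\rangle\cap L\langle c_0\rangle$, and the stabiliser of $s$ is $PN$. So $s$ controls $e$, and $\Gamma(L\langle s\rangle)$ contains $N_0$ and has image $B$. Replace $c$ by $s$.

{\em Step 3: there is a nonzero additive polynomial $\wp$ such that, for $u=\wp\circ\chi\in E$, the orbit $Pu$ spans a finite-dimensional space and $\gamma\mapsto\gamma u$ is definable on $P$.}
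By Fact~\ref{binding} with $D=L$, there is a definable homomorphism $\theta$ from $P$ onto a type-definable group $H$ such that $e$ has finite orbit under $\ker\theta$. So $\chi(N_0\cap\ker\theta)$ is a finite subgroup of $K$. Let $\wp$ have this group as kernel. Then $u=\eta\circ\theta$, where $\eta$ is a relatively definable homomorphism from the type-definable normal subgroup $H_0=\theta(N_0)$ to $K$. Moreover $\gamma u=\eta^{\theta(\gamma)}\circ\theta$, where $\eta^h(x)=\eta(h^{-1}xh)$.

By the Baldwin--Saxl chain condition, finitely many of the $\eta^h$ have the same common kernel as all of them. Together they map $H_0$ onto a closed connected subgroup $W$ of some $K^n$. The $\eta^h$ induce a uniformly definable family of additive maps on the vector group $W$. By purity and compactness these are combinations of finitely many fixed monomials $x_i^{p^j}$, with coefficients definable from $h$. This proves Step~3. Note that $u\ne0$, since $\chi$ is onto $K$.

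{\em Step 4: applying rigidity.}
The group $N$ may act nontrivially on $V$, so we take norms. Put $n=[N:N_1]$, and for $v\in E$ let
$$\nu(v)=\prod_{\gamma\in N/N_1}\gamma v\ \in\ (\sym^nV)^N.$$
The space $(\sym^nV)^N$ is a $K[G]$-module. Since $P$ is normal in $\Delta$, every factor of $\nu(u)$ has the property proved in Step~3, and hence so does $\nu(u)$. The orbit map of $\nu(u)$ factors through $\rho:P\to B$. The induced map on $B$ has type-definable graph, so it is constructible. Thus $\nu(u)$ is $B$-algebraic.

Write $u=\sum y_i\psi_i$ with $\psi_i\in E$ linearly independent and defined over $M'$. Expanding the product shows that $\nu(\sum z_i\psi_i)=\lambda(\hat z)$ for all $z$, where $\hat z$ is the tuple of monomials of degree $n$ in $z$, and $\lambda$ is a linear map into $(\sym^nV)^N$. Put $k=K(M')$. By purity, each $\sigma\in\aut(K/k)$ agrees with some $\tau\in\aut(\MM/M')$ on $y$ and on the parameters of $B$. So $\lambda(\sigma\hat y)=\nu(\tau u)=\tau\nu(u)$ is $\sigma B$-algebraic.

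Put $P'=\rho^{-1}(B^\infty)$. By Proposition~\ref{module} there is a finite-dimensional $V_1\subseteq V$ such that $\gamma\nu(\tau u)\in\sym^nV_1$ for all $\gamma\in P'$ and $\tau\in\aut(\MM/M')$. The linear factors of a nonzero element of $\sym^nV_1$ lie in $V_1$. Therefore $P'V_0\subseteq V_1$, where $V_0$ is the span of the $\tau u$.

{\em Step 5: conclusion.}
In the coordinates $\psi_i$, the space $V_0$ is defined over $k$. So it has a basis defined over $M'$, and the common kernel of $V_0$ is the stabiliser in $N_0$ of some $g\in M'$. As $u\in V_0$, we have $e\in L\langle c_0g\rangle\subseteq L^+\langle g\rangle$. Choose $\gamma_1,\dots,\gamma_t\in P'$ such that the $\gamma_iV_0$ span the same space as $P'V_0$. An element of $N_0$ fixing each $\gamma_ig$ then fixes all of $P'g$. So
$$P'g\subseteq\acl(L,c_0,\gamma_1g,\dots,\gamma_tg).$$
Let $c'\in M'$ be a Galois element for $\Delta\to G/B^\infty$. Its stabiliser is $P'$, so it controls $g$. It is fixed by $P$, so it lies in $L\langle c\rangle$.
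\end{proof}

\begin{proposition}
\label{unlinked}
Let $M_1,M_2$ be rich models with $M_1\cap M_2=M$. Then $L_i$ is not linked for any $i\ge2$.
\end{proposition}

\begin{proof}
Suppose $i\ge2$ is least such that $L_i$ is linked, and put $L=L_{i-1}$. Proposition~\ref{common} gives a nonzero character $\chi$ of $\Gamma(L^+)$ belonging to both models. It has a Galois element $e\in\dcl(M_1K)$, and $e\in L^{++}\setminus L^+$.

Some Galois element over $L$ controls $e$. Indeed, $e$ lies in an almost $K$-internal set defined over an element of $L^+$, and Fact~\ref{binding} applies to that element. Choose a controlling Galois element $c$ with $U(c/L)$ least. Proposition~\ref{descent} gives $c_j,g_j\in M_j$ for $j=1,2$. By minimality, $L\langle c_1\rangle=L\langle c\rangle=L\langle c_2\rangle$. So $c_2\in L$ by Lemma~\ref{lascar}. Hence $\Gamma(L)g_2$ and $\Gamma(L)e$ are almost $L$-internal.

If $i=2$ then $L=\acl(K)$, so $e\in L^+$, a contradiction. Suppose $i>2$. We show that $L$ is linked, contrary to the choice of $i$.

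We have $\Gamma(L)g_2\subseteq\acl(Lm)$ for a finite $m$, and conjugating over $g_2$ we may take $m\in M_2$. Choose $h\in L^+$ with $e\in\acl(hg_2)$, and put $C=\acl(ehg_2)\cap L$. Then $\stp(e/Cg_2)$ is almost $K$-internal, while $\tp(e/C)$ is not. So $e$ and $g_2$ are dependent over $C$, and there is $w\in\cb(g_2/Ce)\setminus C$. As $w\in\acl(Ce)$, we have $w\in\acl(LM_1)$ and $w\in L^{++}\setminus L$. On the other hand, $w$ is algebraic over realisations of $\tp(g_2/C)$. These lie in $\Gamma(L)g_2$, so $w\in\acl(LM_2)$.

There is some $w'\in(\dcl(w)\cap L^+)\setminus L$. Otherwise Lemma~\ref{orbits}(a) gives $\Gamma(L)w=\Gamma(L^+)w$, so that $w\in L^+$ and $w'=w$ would do. Finally, $M_j$ is independent from $L^+$ over $M_j\cap L^+$. So $w'$ is algebraic over $L\cup(M_j\cap L^+)$ for both $j$, and $L$ is linked.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{proofmain}

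We no longer assume that a model has been named. The reduction to one field uses Chatzidakis' decomposition theorem~\cite{zoe}, in the form given in~\cite[Lemma~4.1]{mp}.

\begin{fact}
\label{decomposition}
Suppose $A$ is algebraically closed, $a=\cb(b/Aa)$, $b=\cb(a/Ab)$, and $\acl(Aa)\cap\acl(Ab)=A$. Then $a$ and $b$ are interalgebraic over $A$ with tuples $(a_1,\dots,a_s)$ and $(b_1,\dots,b_s)$ such that each pair $(a_i,b_i)$ satisfies the same hypotheses, and has type over $A$ analysable in the $A$-conjugates of a single $r_i\in\PP$ that is nonorthogonal to $A$.
\end{fact}

Let $a,b,A$ be as in the theorem. Replacing $a$ by $\cb(b/a)$ preserves $b=\cb(a/Ab)$, so Fact~\ref{decomposition} applies, and it suffices to treat each pair $(a_i,b_i)$ separately. The conjugates of $r_i$ are pairwise nonorthogonal. By PF we may therefore assume that $\tp(ab/A)$ is analysable in one pure field $K$ of characteristic $p>0$. Up to interalgebraicity, $a$ and $b$ are finite tuples.

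Choose a small model $M\supseteq A$ over which $K$ is defined. Conjugating $ab$ over $A$, we may assume $ab$ is independent from $M$ over $A$. Then $\acl(Ma)\cap\acl(Mb)=M$ (see~\cite[1.1]{zoe}), and the canonical bases are unchanged. Name $M$. Choose a rich model $M_1\ni a$ independent from $b$ over $a$, and then a rich model $M_2\ni b$ independent from $M_1$ over $b$. Then $M_1\cap M_2=M$.

Let $n\ge1$ be least with $a,b\in L_n$, and suppose $n\ge3$. By Proposition~\ref{unlinked}, $a$ and $b$ are independent over $L_{n-1}$. By Lemma~\ref{orbits}(a) and transitivity, they are independent over $\dcl(a)\cap L_{n-1}$. As $a\in\cb(b/a)$, this gives $a\in L_{n-1}$. By symmetry $b\in L_{n-1}$, a contradiction. So $b\in L_2$.

Thus there is a tuple $d$ from $K$ with $\stp(b/Md)$ almost $K$-internal. In the original language, put $c=\cb(Md/Ab)$. Then $\stp(b/Ac)$ is almost $\PP$-internal, since its nonforking extension to $Mdc$ is. Also $c$ is algebraic over a Morley sequence $(M^jd^j)_j$ of $\stp(Md/Ab)$. The sequence $(M^j)_j$ is independent from $c$ over $A$, and each $d^j$ lies in a conjugate of $K$ defined over $M^j$. So $\stp(c/A)$ is almost $\PP$-internal. \qed

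\begin{proof}[Proof of Corollary~\ref{campana}]
Let $q\in S(A)$ be the given type, with $A$ algebraically closed. The reduction in~\cite[Section~4.1]{mp} does not use the CBP. It shows that either $q$ is almost $\PP$-internal, or $q$ has a nontrivial canonical generating family $\tp(a,b/A)$ with fibres of rank one. In the second case we may take $b=\cb(a/Ab)$, and $\acl(Aa)\cap\acl(Ab)=A$. So $\tp(b/A)$ is analysable in two steps by Theorem~\ref{main}. By~\cite[Remark~1.3]{mp}, $a$ is algebraic over $A$ and realisations of $\tp(b/A)$.
\end{proof}

\section{Definable groups}
\label{defgroups}

In this section $T$ has finite Morley rank and satisfies PF. A definable set is then almost $\PP$-internal just when it is almost internal to finitely many pairwise orthogonal pure fields of positive characteristic, and we simply call it {\em almost internal}. Modulo a finite central subgroup, a connected almost internal group is definably isomorphic to a product of algebraic groups over these fields.

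We use the descending chain condition and Zilber's indecomposability theorem freely (see~\cite{bn}). In particular, if $G$ acts definably on an almost internal group $H$, then $G/C_G(H)$ is almost internal, since it injects definably into a power of $H$. Write $G'=[G,G]$ and $Z=Z(G)$.

\subsection{Proof of Theorem~\ref{groups}}

The set $G/Z$ injects into a power of $G'$ by commutators, and $G'$ is boundedly generated by commutators. So the two conclusions are equivalent, and $G'$ is $\PP$-analysable by~\cite{kp}. We use induction on the rank of $G$, and may assume $G'\ne1$.

Let $A\le G'$ be a minimal infinite definable normal subgroup of $G$. It is generated by the conjugates of a strongly minimal set, so it is almost internal to a single pure field $K$, of characteristic $p$ say. By induction $G'/A$ and $G/Z_1$ are almost internal, where $Z_1/A=Z(G/A)$. Also $G/C_G(Z_1)$ injects into a power of $A$ by commutators. So $G/E$ is almost internal, where $E=Z(Z_1)$. Observe that
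\begin{itemize}
\item[($*$)] if $C$ is a definable normal subgroup with $G/C$ almost internal and $A\not\le C$, then $G'$ is almost internal.
\end{itemize}
Indeed, $G'\to G'/A\times G/C$ then has finite kernel. So we may assume $A\le E$. Then $A$ is abelian, and for each $g\in G$ the map $z\mapsto[z,g]$ is a homomorphism $E\to A$. By minimality, $A$ is $p$-divisible or has exponent $p$.

{\em Case 1: $A$ is $p$-divisible.}
Then $A$ is isogenous to a semiabelian variety. Its torsion is dense and its $n$-torsion is finite for each $n$, so $A$ is central. The group $E^0Z/Z$ embeds in a power of $A$, so if nontrivial it has a nontrivial torsion element $zZ$. But $[z,G]$ is then a connected subgroup of $A$ of finite exponent, so $z\in Z$. Hence $E^0\le Z$, and $G/Z$ is almost internal.

{\em Case 2: $A$ has exponent $p$ and is not central.}
The connected group $A\rtimes(G/C_G(A))$ is almost $K$-internal. If it had finite exponent it would be nilpotent, and $A$ would be central by minimality. So some $g\in G$ has infinite order modulo $C_G(A)$. The identity component $S$ of the definable hull of $g$ is divisible abelian and does not centralise $A$. The group $(S\cap E)^0$ is divisible, so it has no nontrivial homomorphism to $A$, and is central in $G$. Thus $SZ/Z$ is almost internal, and so is the normal subgroup $H$ of $G/Z$ that it generates. If $A$ centralised $H$, then $[A,S]$ would be a connected subgroup of the finite group $A\cap Z$, and so trivial. Hence ($*$) applies with $C=C_G(H)$.

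{\em Case 3: $A$ has exponent $p$ and is central.}
Let $\mathcal F$ be a finite set of pairwise orthogonal pure fields, including $K$, to which $G/E$ and $G'/A$ are almost internal. Let $Y$ be the largest quotient of exponent $p$ of the abelian group $G'/A[G,G']$. Let $\bar A$ and $\bar Y$ be quotients of $A$ and $Y$ by finite subgroups that are products of additive groups of fields in $\mathcal F$. Let $X$ be the quotient of $G$ by the common kernel of the homomorphisms
$$g\mapsto[g,h]\in\bar Y\quad(h\in G),\qquad g\mapsto[z,g]\in\bar A\quad(z\in E).$$
It embeds in a power of $\bar Y\times\bar A$, so it too is a product of additive groups of fields in $\mathcal F$. The commutator induces a definable biadditive map $\beta:X\times X\to\bar Y$ whose image generates $\bar Y$.

Let $M$ be a small model over which all this is defined, and let $\gamma$ be an automorphism fixing $\acl(M\cup\bigcup\mathcal F)$ pointwise. Then $\gamma$ is trivial on $G/E$, on $G'/A$ and on $A$. Write $\gamma(g)=f(g)g$ with $f(g)\in E$. Since $E$ is abelian and $[E,G]\le A$ is central,
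\begin{equation}
\label{leibniz}
f([g,h])=[f(g),h]\,[g,f(h)].
\end{equation}
On $G'$ the map $f$ is a homomorphism to $A$. It kills $A$ and $G'(M)$, and by~(\ref{leibniz}) it kills $[G,G']$. Finite $M$-definable subgroups of $Y$ consist of $M$-points, so $f$ induces a homomorphism $\phi:\bar Y\to\bar A$ that vanishes on $\bar Y(M)$. The map $F(g,h)=[f(g),h]\in\bar A$ is biadditive. By~(\ref{leibniz}) it descends to $X\times X$, and
$$\phi\beta(x,y)=F(x,y)-F(y,x).$$
Moreover, the maps $F(x,\cdot)$ all lie in one definable family.

Consider two factors $K_1,K_2$ of $X$, each a copy of a field in $\mathcal F$. If these fields differ, then $\beta$ vanishes on $K_1\times K_2$ by orthogonality. If they agree but differ from $K$, then the terms involving $F$ vanish, and so does $\phi\beta$. If both are $K$, then $\beta$ takes values in the $K$-part of $\bar Y$, and each coordinate of $\phi\beta$ is split. By Lemma~\ref{biadditive}, $\phi\beta$ is constructible on $K_1\times K_2$. It vanishes on the Zariski dense set of $M$-points, so again it is zero.

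Hence $\phi=0$, and $f(G')$ lies in the finite kernel of $A\to\bar A$. So every element of $G'$ has finite orbit under the group of all such $\gamma$. By Lemma~\ref{orbits}(b), $G'\subseteq\acl(M\cup\bigcup\mathcal F)$. \qed

\begin{corollary}
Under the same hypotheses, if $R$ is a definable ring, not necessarily associative, with connected additive group, then $R$ is almost $\PP$-internal modulo its two-sided annihilator.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{groups} to the Heisenberg group of $R$. Its quotient by the centre is the product of the quotients of $R$ by its left and right annihilators.
\end{proof}

This conclusion is derived from the CBP in~\cite{lp}. One further consequence of the CBP for groups, the one used in applications to the Mordell--Lang problem~\cite{pz}, is not decided by our methods.

\begin{question}
Suppose $T$ is interpretable in $\mathrm{ACF}_p$. Must a stationary type with finite stabiliser in a definable group be almost $\PP$-internal?
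\end{question}

\end{document}
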